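\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\F}{\mathcal{F}^{(2)}}
\newcommand{\EFO}{\mathrm{EFO}^{(2)}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Tail}{\mathrm{Tail}}

\title{Asymptotically Optimal Competitive Auctions\\ in Downward-Closed Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
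We consider prior-free revenue maximization for single-parameter bidders under a feasibility constraint, measured against the envy-free benchmark $\EFO$. For digital goods, where there is no constraint, Chen, Gravin and Lu proved that the optimal competitive ratio is $\lambda=2.428\ldots$. Since 2015 the best known ratios have been $\lambda+1$ for limited supply and $6.51$ for general downward-closed permutation environments.

We reduce the general problem to digital goods with an arbitrarily small loss. In \emph{every} downward-closed permutation environment there is a truthful $(\lambda+\varepsilon)$-competitive auction that serves a feasible set of bidders and at most $O(\varepsilon^{-3})$ others. The number of extra winners does not depend on the environment, the number of bidders or their values. The constant $\lambda$ cannot be improved.

When capacities are large, no extra winners are needed. For $k$ units we obtain the ratio $\lambda+O(k^{-1/4})$, which proves asymptotically a conjecture of Chen, Gravin and Lu. More generally, for any $m$ packing constraints of capacity at least $k$, the optimal ratio tends to $\lambda$ as $k/\log(2m)$ grows.
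\end{abstract}

\section{Introduction}\label{sec:intro}

How much revenue can a seller guarantee when she knows nothing about her buyers? Competitive analysis makes the question precise. One fixes a benchmark, and asks for a truthful auction whose expected revenue is within the smallest possible factor of the benchmark on every vector of values~\cite{GHKSW06}.

For digital goods the answer is known. The standard benchmark $\F$ is the best revenue from a single price with at least two winners. Goldberg et al.~\cite{GHKS04} proved a lower bound $\lambda_n$ on the ratio for $n$ bidders, which increases to $\lambda=2.428\ldots$. Chen, Gravin and Lu~\cite{CGL14} showed that this bound is attained. They presented their result as a step toward the general single-parameter problem, in which only certain sets of bidders can be served together. Limited supply, sponsored search, bandwidth allocation and single-minded combinatorial auctions all have this form.

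The standard benchmark for the general problem is the optimal envy-free revenue $\EFO$ of Hartline and Yan~\cite{HY11}. It equals $\F$ for digital goods. Under a constraint it may use lotteries and many prices, and it depends on the low bids as well as the high ones. The best known ratios are $\lambda_k+1-2/k$ for $k$ units and $6.51$ for downward-closed permutation environments~\cite{CGL15}. No lower bound above $\lambda$ is known, and Chen, Gravin and Lu~\cite{CGL15} conjectured that $\lambda$ is achievable for every supply $k$.

Does a feasibility constraint make the prior-free problem harder? We show that any additional difficulty disappears once the seller may serve a constant number of extra bidders.

\medskip
\noindent\textbf{Theorem 1.} (Reduction) For every $\varepsilon\in(0,1)$ there is $K=O(\varepsilon^{-3})$ such that every downward-closed permutation environment has a truthful auction with $K$ extra winners that is $(\lambda+\varepsilon)$-competitive with respect to $\EFO$. No constant below $\lambda$ has this property, whatever the number of extra winners.
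\medskip

The benchmark here is that of the original environment. The proof uses a digital goods auction as a black box, and turns any ratio $\alpha$ for digital goods into a ratio arbitrarily close to $\alpha$.

In many environments one can make room for $K$ bidders by scaling the allocation down slightly. This gives auctions that respect the constraint exactly.

\medskip
\noindent\textbf{Theorem 2.} With respect to $\EFO$, for large $k$ and any number $n\ge k$ of bidders, the optimal competitive ratio is at least $\lambda_k$ and at most
\begin{itemize}
\item $\lambda+O(k^{-1/4})$ for $k$ identical units;
\item $\lambda+O\big(k^{-1/4}+\sqrt{(\log m)/k}\big)$ for the permutation environment of any $m$ packing constraints of capacity at least $k$, provided $k$ exceeds a constant multiple of $\log m$.
\end{itemize}

Since $\lambda_k\to\lambda$, the bounds meet in the limit. A similar statement holds for position auctions and matroids (Theorem~\ref{th:position}). Only the constraint is assumed to be large. The values are arbitrary, and two bidders may account for the entire benchmark.

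Large supply is the case in which the earlier bound for $k$ units is weakest, and this is not a defect of its analysis. The limited supply auctions of~\cite{GHKSW06,CGL14,CGL15} serve only the $k$ highest bidders. We show that every such auction has ratio at least $\lambda+1-o(1)$ (Proposition~\ref{pr:barrier}). To do better, an auction must earn from the few high bidders and from the many low ones at the same time.

Our auction does so as follows. From the point of view of the high bidders, the rest of the market is an \emph{outside option} of the seller. She can earn a revenue $\varphi(\beta)$ by offering cheap lotteries that win with probability at most $\beta$. Truthfulness then gives the high bidders access to the same lotteries, so only the remaining probability $1-\beta$ can be sold to them at high prices. The whole feasibility constraint enters through the single concave function $\varphi$, which a small sample reveals. We show that a concave outside option does not increase the competitive ratio of digital goods. Finally, a bidder cannot be told whether he is high or low, because that depends on his own bid. We handle this by hiding a random subset of the bids, in a way that lets the same payment be counted from either point of view.

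We do not settle the exact conjecture for each fixed $k$, and we do not remove the extra winners in every environment. Section~\ref{sec:conclusion} discusses both gaps.

\subsection{Related Work}

Competitive auctions originate with Goldberg, Hartline and Wright~\cite{GHW01} and Fiat et al.~\cite{FGHK02}. For benchmarks that depend only on the $k$ highest bids, selling $k$ units reduces to digital goods without loss~\cite{GHKSW06,CGL14}. Optimal $k$-unit auctions for other benchmarks were left open in~\cite{CGL14}.

Hartline and Roughgarden~\cite{HR08} argued that a benchmark should dominate the Bayesian optimal auctions of Myerson~\cite{Mye81}, which use lotteries when supply is limited. This led to $\EFO$ in the work of Hartline and Yan~\cite{HY11} and Devanur, Hartline and Yan~\cite{DHY15}. They reduced multi-unit, position and matroid environments to digital goods at a loss of a factor $2$. For downward-closed environments the ratio fell from $189$~\cite{DHY15} to $30.4$~\cite{HH13}, $11$~\cite{HH12} and $7.5$~\cite{DHH13}.

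The closest work is that of Chen, Gravin and Lu~\cite{CGL15}, whose bounds are still listed as the best known by Lu, Wan and Zhang~\cite{LWZ23}. They split the benchmark into a part for the high bidders and a part for the rest, and run a separate auction for each part, so that the two ratios add up. We use a similar split but compete with both parts in one auction.

Learning an allocation from a random sample is standard~\cite{GHW01,DHY15}, and small biased samples appear in~\cite{HH12,DHH13,CGL15}. Sampling alone is nearly optimal when the benchmark is much larger than every single value~\cite{BBHM08}. We make no assumption of that kind.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ bidders, and bidder $i$ has a private value $v_i\ge0$ for being served. We \emph{rank} bidders by decreasing bid, breaking ties by index, and write $v_{(j)}$ for the $j$-th highest value. The indicator vector of a set $A$ is $\one_A$, and $[j]=\{1,\dots,j\}$.

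An \emph{environment} is a nonempty, closed, convex set $\X\subseteq[0,1]^n$ that is downward closed and invariant under permutations of the coordinates. Its points are the feasible vectors of service probabilities. Digital goods have $\X=[0,1]^n$, and $k$ units have $\X=\{\bx\in[0,1]^n:\sum_i x_i\le k\}$. Any downward-closed set system defines a \emph{permutation environment}~\cite{HY11}, in which bidders are assigned to its elements by a uniformly random permutation. In that case $\X$ is the Minkowski average of the permuted copies of the convex hull of the feasible sets.

An auction maps bids to a point of $\X$ and to expected payments. As in~\cite{HY11,DHY15}, it is \emph{truthful} if bidding his value maximizes each bidder's expected utility, and makes it non-negative, for all bids of the others. It is \emph{universally truthful} if it is a distribution over deterministic truthful auctions. A \emph{bid-independent} rule offers each bidder a random price, together with a rule for ties, that does not depend on his own bid. Any auction with the same service probabilities and expected payments as a bid-independent rule is truthful.

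An auction is \emph{$\alpha$-competitive} with respect to a benchmark $f$ if its expected revenue is at least $f(\vals)/\alpha$ for all $\vals$. We use two benchmarks.
\begin{itemize}
\item $\F(\vals)=\max_{j\ge2}j\,v_{(j)}$. We also apply $\F$ to multisets, with value $0$ on those with fewer than two elements.
\item $\EFO(\vals)$ is the optimal envy-free revenue after $v_{(1)}$ is lowered to $v_{(2)}$. By the characterization of envy-free payments in~\cite{HY11,DHY15},
\begin{equation}\label{eq:efo}
\EFO(\vals)=\max_{\substack{\bw\in\X\\ w_1\ge\dots\ge w_n}}\Big[(w_1-w_2)\,v_{(2)}+\sum_{j=2}^n(w_j-w_{j+1})\,j\,v_{(j)}\Big],
\end{equation}
where $w_{n+1}=0$.
\end{itemize}

\begin{definition}[Extra winners]
Let $\X^{+K}$ be the convex hull of the vectors in $[0,1]^n$ that belong to $\X$ once at most $K$ coordinates are set to zero. An auction \emph{with $K$ extra winners} is an auction whose allocation lies in $\X^{+K}$. Its benchmark is still computed in $\X$.
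\end{definition}

The \emph{equal revenue distribution} has $\Prob[v\ge z]=1/z$ for $z\ge1$. No truthful auction earns more than $1$ in expectation from a bidder whose value is drawn from it independently of the other bids.

\begin{theorem}[Goldberg et al.~\cite{GHKS04}; Chen, Gravin and Lu~\cite{CGL14}]\label{th:digital}
For $N\ge2$ let
\[
\lambda_N=1-\sum_{i=2}^N\Big(\frac{-1}{N}\Big)^{i-1}\frac{i}{i-1}\binom{N-1}{i-1}.
\]
This sequence increases to $\lambda$. For $N$ independent equal revenue values, $\E[\F(\vals)]=N\lambda_N$. There is a bid-independent digital goods auction for $N$ bidders that is $\lambda_N$-competitive with respect to $\F$ on all positive bids.\footnote{The proof in~\cite{CGL14} is written for bids in $[1,\infty)$. The auction it builds divides the bids by the lowest competing bid, so it applies to all positive bids.}
\end{theorem}

The lower bounds in Theorems 1 and 2 follow at once. Suppose $\one_{[k]}\in\X$ with $k\ge2$. Give $k$ bidders independent equal revenue values and the others value $0$. Then $\E[\EFO]\ge k\lambda_k$ and the expected revenue is at most $k$, even with extra winners. Hence the ratio is at least $\lambda_k$.

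We also need a standard fact on weak majorization~\cite{MOA11}. Let $\by$ and $\bw$ be non-negative and non-increasing, and suppose each prefix sum of $\by$ is at most the corresponding prefix sum of $\bw$. Then $\by$ is dominated by a convex combination of permutations of $\bw$. In particular, $\bw\in\X$ implies $\by\in\X$.

\section{Digital Goods with an Outside Option}\label{sec:outside}

Throughout, $\alpha$ is any number such that a bid-independent $\alpha$-competitive digital goods auction exists for every number of bidders with positive bids. By Theorem~\ref{th:digital} we may take $\alpha=\lambda$.

\begin{definition}[Outside option]
An \emph{outside option} is a concave, non-decreasing function $\varphi:[0,1]\to\mathbb{R}_{\ge0}$ with $\varphi(0)=0$. A \emph{policy} of size $K$ assigns to each multiset $W$ of at most $K$ non-negative bids a number $q(W)\in[0,1]$ and a measure $\theta_W$ on prices, of total mass at most $1-q(W)$. We write
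\[
p(u;W)=\int_{[0,u]}z\,\mathrm{d}\theta_W(z).
\]
\end{definition}

Here $q(W)$ is the probability set aside for the outside option when the bids $W$ are observed. The quantity $p(u;W)$ is the expected payment of a bidder with value $u$ who is offered a price from $\theta_W$.

\begin{theorem}\label{th:outside}
For every outside option $\varphi$, integer $K\ge1$ and $\eta\in(0,1)$, there is a policy of size $K$ such that every multiset $U$ of at most $K$ bids satisfies
\begin{equation}\label{eq:outside}
\sum_{u\in U}p(u;U-u)+\varphi(q(U))\ \ge\ \frac{1-\eta}{\alpha}\,\max_{0\le\beta\le1}\big[(1-\beta)\F(U)+\varphi(\beta)\big].
\end{equation}
The sum counts multiplicities, and $U-u$ is $U$ with one copy of $u$ removed.
\end{theorem}

\begin{proof}
We begin with a linear outside option, which behaves like a crowd of tiny bidders.

\begin{claim}\label{cl:linear}
For every $B\ge0$ there is a policy of size $K$ such that, whenever $|U|\le K$,
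\[
\sum_{u\in U}p(u;U-u)+B\,q(U)\ \ge\ \frac{1-\eta/2}{\alpha}\max\{\F(U),B\}.
\]
\end{claim}

\begin{proof}
By permuting the bidders at random, we may assume that in each digital goods auction the distribution of a bidder's price depends only on the multiset of the other bids.

If $B=0$, put $q=0$ and discard the zero bids. Let $\theta_W$ be the price distribution of a bidder who faces the remaining bids of $W$ in the digital goods auction, or the zero measure if none remain.

Now let $B>0$. Fix an integer $N\ge2\alpha K/\eta$ and put $c=B/N$. For a multiset $W$, let $W'$ consist of its bids that exceed $c$. Consider a bidder in the $N$-bidder auction who faces $W'$ together with $N-1-|W'|$ bids equal to $c$. Let $q(W)$ be the probability that his price is at most $c$. Let $\theta_W$ be his price distribution restricted to prices above $c$.

Run the $N$-bidder auction on $U'$ padded with $N-|U'|$ bids equal to $c$. The benchmark of this profile is at least $\F(U)$ and at least $Nc=B$. Each padding bidder pays at most $c\,q(U)$ in expectation. Each $u\in U'$ pays at most $p(u;U-u)+c$. Therefore
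\[
\sum_{u\in U}p(u;U-u)+B\,q(U)+Kc\ \ge\ \frac1\alpha\max\{\F(U),B\}.
\]
The claim follows because $Kc\le\eta B/(2\alpha)$.
\end{proof}

For general $\varphi$, fix an integer $R\ge2/\eta$ and define the slopes
\[
B_r=R\Big(\varphi\big(\tfrac rR\big)-\varphi\big(\tfrac{r-1}R\big)\Big),\qquad r=1,\dots,R.
\]
Then $B_1\ge\dots\ge B_R\ge0$. Let $(q_r,\theta^r)$ be the policy of Claim~\ref{cl:linear} for $B_r$, and let $(q,\theta)$ be the average of these $R$ policies.

Among numbers $q_1,\dots,q_R\in[0,1]$ with a given average $q$, the sum $\frac1R\sum_rB_rq_r$ is largest when the first indices are filled first. It then equals the piecewise linear interpolation of $\varphi$ at $q$. By concavity,
\begin{equation}\label{eq:pool}
\varphi(q(U))\ \ge\ \frac1R\sum_{r=1}^RB_r\,q_r(U).
\end{equation}
Hence the left side of~\eqref{eq:outside} is at least
\[
\frac{1-\eta/2}{\alpha}\cdot\frac1R\sum_{r=1}^R\max\{\F(U),B_r\}.
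\]

Let $V$ be the maximum in~\eqref{eq:outside}. Given $\beta$, round it up to a multiple $\beta'$ of $1/R$. Use $B_r$ for $r\le\beta'R$ and $\F(U)$ for the other $r$. This gives
\[
\frac1R\sum_{r=1}^R\max\{\F(U),B_r\}\ \ge\ \varphi(\beta')+(1-\beta')\F(U)\ \ge\ \varphi(\beta)+(1-\beta)\F(U)-\frac{\F(U)}R.
\]
Since $\F(U)\le V$, the average on the left is at least $(1-1/R)V\ge(1-\eta/2)V$. This proves~\eqref{eq:outside}.
\end{proof}

\section{A Simple Example}\label{sec:example}

Suppose there are $k$ units, with $k$ large. The market has $2k$ bidders of value $4$, another $4k$ bidders of value $2$, and two bidders of some high value $y$.

We may offer everyone the price $2$ with probability $a$ and the price $4$ with probability $a'$. Ignoring the two high bidders, this is feasible when $6a+2a'\le1$, and it earns $12ka+8ka'$. Let $\varphi(\beta)$ be the best such revenue subject to $a+a'\le\beta$. It is piecewise linear:
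\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
range of $\beta$ & $[0,1/6]$ & $[1/6,1/2]$ & $[1/2,1]$\\
\hline
slope of $\varphi$ & $12k$ & $6k$ & $0$\\
\hline
\end{tabular}
\end{center}
The remaining probability can be sold to the high bidders at price $y$. Up to lower order terms, the benchmark is
\[
\max_\beta\big[(1-\beta)\,2y+\varphi(\beta)\big]=\tfrac16\max\{2y,12k\}+\tfrac13\max\{2y,6k\}+\tfrac12\cdot2y.
\]
This is an average of three digital goods benchmarks of the kind treated in Claim~\ref{cl:linear}.

The three auctions cannot simply be run side by side. The first may ask for probability $1/6$ at price $2$, which uses all $k$ units. The second may ask for a further revenue of $2k$, which needs at least $k/2$ more units. Inequality~\eqref{eq:pool} lets us pool the requests. Together they set aside probability $1/2$, and offering price $4$ with that probability earns the required $4k$ from $k$ units.

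These lotteries serve bidders outside the top $k$. The next proposition shows that this cannot be avoided.

\begin{proposition}\label{pr:barrier}
Truthful $k$-unit auctions that serve only the $k$ highest bidders have, in the worst case over $n$, competitive ratio at least $\lambda+1-o(1)$ with respect to $\EFO$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Give $k$ bidders independent equal revenue values, and give the other $n-k$ bidders value $1$. The expected revenue is at most $k$.

Fix $2\le J<k$. For $2\le j\le J$, use in~\eqref{eq:efo} the vector whose first $j$ coordinates are $1$ and whose other coordinates are $\frac{k-j}{n-j}$. This shows that
\[
\EFO(\vals)\ \ge\ \Big(1-\frac kn\Big)\max_{2\le j\le J}j\,v_{(j)}+k-J.
\]
Given $v_{(J+1)}$, the $J$ higher values are distributed as independent equal revenue values scaled by $v_{(J+1)}$. Also $\E[v_{(J+1)}]=k/J$. By Theorem~\ref{th:digital}, the maximum above has expectation $k\lambda_J$. Letting $n\to\infty$, the ratio is at least $\lambda_J+1-J/k$. Take $J=\lfloor\sqrt k\rfloor$.
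\end{proof}

\section{$\EFO$ is Attainable with Few Extra Winners}\label{sec:main}

We now prove the upper bound of Theorem 1 in the following form.

\begin{theorem}\label{th:main}
Let $d>12$ be an integer and let $K=16d^3$. Every environment $\X$ has a truthful auction with $K$ extra winners whose expected revenue on every $\vals$ is at least
\[
\frac{1-12/d}{\alpha}\cdot\EFO(\vals).
\]
\end{theorem}

Put $L=d^3$ and $h=2d^2$. The auction has four steps.

\begin{enumerate}
\item \emph{Labels.} Independently, place each bidder in the \emph{sample} $S$ with probability $1/d$, in the \emph{hidden} set $T$ with probability $1/d$, and in the \emph{visible} set $M$ otherwise. Sample bidders lose. Let $\sigma_1,\sigma_2,\dots$ be the sample bidders in order of rank, with bids $s_1\ge s_2\ge\cdots$.

\item \emph{Head.} The \emph{head} $H$ is the set of non-sample bidders ranked above $\sigma_{4h}$. If $|S|<4h$, then $H$ contains all non-sample bidders and we put $s_{4h}=0$.

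\item \emph{Plans.} For $h\le t\le|S|$ let $n_t=\min\{dt,n\}$. A \emph{plan} is a non-negative vector $\ba=(a_t)_{h\le t\le|S|}$ with $\sum_ta_t\one_{[n_t]}\in\X$. Define
\[
\varphi(\beta)=\max\Big\{\sum_ta_t\,n_t\,s_t\ :\ \ba\text{ is a plan and }\sum_ta_t\le\beta\Big\},
\]
and fix a maximizer $\ba(\beta)$. The plans form a compact convex set containing $0$, so $\varphi$ is an outside option. Let $(q,\theta)$ be the policy of Theorem~\ref{th:outside} for $\varphi$, $K$ and $\eta=1/d$. All these objects depend only on the sample bids.

\item \emph{Offers.} A non-sample bidder $i$ loses if $|H\setminus\{i\}|\ge K$. Otherwise let $U_i$ be the multiset of bids of $(H\cap M)\setminus\{i\}$, and let $\ba^i=\ba(q(U_i))$. The bidder receives at most one of the following offers.
\begin{itemize}
\item With probability $a^i_t$ he receives \emph{lottery offer} $t$. He wins if he ranks above $\sigma_t$ and among the $n_t$ highest of all bidders. His price is the larger of $s_t$ and the $n_t$-th highest other bid, which we take to be $0$ if $n_t=n$.
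\item With the measure $\theta_{U_i}$ he receives a \emph{head offer} $z$. He wins if he belongs to $H$ and bids at least $z$. His price is $\max\{z,s_{4h}\}$.
\end{itemize}
\end{enumerate}

The offers to bidder $i$ have total probability at most $q(U_i)+(1-q(U_i))=1$. For fixed labels, Step 4 specifies each bidder's service probability and expected payment. The auction realizes these probabilities with the correlation that feasibility requires.

\begin{claim}\label{cl:feasible}
For any fixed labels the auction is truthful, and its allocation lies in $\X^{+K}$.
\end{claim}

\begin{proof}
For $i\notin S$, the sample bids, the set $H\setminus\{i\}$ and the multiset $U_i$ do not depend on the bid of $i$. So Step 4 is a bid-independent rule.

If $|H|>K$, everyone loses. If $|H|=K$, everyone outside $H$ loses. If $|H|<K$, all non-sample bidders outside $H$ have the same $U_i$, and hence the same plan $\ba$. Such a bidder of rank $j$ wins with probability at most $\sum_{t:\,n_t\ge j}a_t$. After the coordinates in $H$ are set to zero, the allocation is therefore dominated by a permutation of $\sum_ta_t\one_{[n_t]}\in\X$.
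\end{proof}

We turn to the revenue $\Rev$. Fix $\vals$ and rename the bidders by rank, so that $v_1\ge\dots\ge v_n$. For the analysis only, continue the sequence of independent labels beyond $n$. Let $S_j$ and $T_j$ count the sample and hidden labels among the first $j$, and define
\[
\delta=\sup_{j\ge L}\ \max\Big\{\Big|\frac{dS_j}{j}-1\Big|,\ \Big|\frac{dT_j}{j}-1\Big|\Big\}.
\]
Let $G$ be the event $\delta\le1/2$, and let $r_t$ be the rank of $\sigma_t$.

\begin{claim}\label{cl:sample}
We have $\E[\delta]\le3/d$. On the event $G$:
\begin{enumerate}
\item[(a)] $|H|<K$, and $H$ contains every non-sample bidder of rank at most $4L$;
\item[(b)] $S_j\ge h$ for all $j\ge4L$;
\item[(c)] for $h\le t\le|S|$, the number $m_t=\min\{r_t,n_t\}$ satisfies $T_{m_t}\ge(1-\delta)^2n_t/d$.
\end{enumerate}
\end{claim}

\begin{proof}
Averages of i.i.d.\ variables form a backward martingale. By Doob's $L^2$ inequality,
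\[
\E\Big[\sup_{j\ge L}\Big(\frac{dS_j}{j}-1\Big)^2\Big]\le4\,\mathrm{Var}\Big(\frac{dS_L}{L}\Big)=\frac{4(d-1)}{L}\le\frac4{d^2}.
\]
The same holds for $T_j$. Thus $\E[\delta^2]\le8/d^2$ and $\E[\delta]\le3/d$.

On $G$ we have $S_L<h$, $\ h\le S_{4L}\le3h$, and $S_{16L}\ge4h$. This gives (b) and the second part of (a). If $n\ge16L=K$, then $\sigma_{4h}$ exists and has rank at most $K$, so $|H|<K$. If $n<K$, this bound is trivial.

For (c), $S_L<h$ implies $r_t>L$. Also $n_t\ge\min\{2L,r_t\}$, so $m_t\ge L$. Next,
\[
n_t\le dt=dS_{r_t}\le(1+\delta)r_t,
\]
so $m_t\ge(1-\delta)n_t$. Finally, $T_{m_t}\ge(1-\delta)m_t/d$ because $m_t\ge L$.
\end{proof}

Let $U$ be the multiset of bids of $H\cap M$. Theorem~\ref{th:outside} credits the outside option with $\varphi(q(U))$. However, a visible head bidder $i$ uses the plan for $q(U-v_i)$, and we know nothing about how this number compares with $q(U)$. We cannot ignore the lottery payments of these bidders, since they may be most of the value of the plan. The hidden set resolves the difficulty.

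\begin{claim}\label{cl:revenue}
\[
\Rev\ \ge\ \Big(1-\frac1d\Big)\,\E\Big[\one_G\,(1-\delta)^2\Big(\sum_{u\in U}p(u;U-u)+\varphi(q(U))\Big)\Big].
\]
\end{claim}

\begin{proof}
On $G$ no bidder is rejected because of the size of $H$. Each $i\in H\cap M$ has $U_i=U-v_i$. So, given the labels, the head offers earn at least $\sum_{u\in U}p(u;U-u)$ on $G$.

For the lottery offers, put $Q_i=0$ if $i\in S$ or $|H\setminus\{i\}|\ge K$. Otherwise put
\[
Q_i=\sum_{t:\ i\le m_t}a^i_t\,s_t,\qquad\text{where }m_t=\min\{r_t,n_t\}.
\]
Given the labels, the lottery offers earn at least $Q_i$ from bidder $i$.

The value of $Q_i$ does not change when the label of $i$ is switched between $T$ and $M$. Given the other labels and the event $i\notin S$, the bidder is hidden with probability $1/(d-1)$. Therefore
\[
\E\Big[\sum_iQ_i\Big]=(d-1)\,\E\Big[\sum_{i\in T}Q_i\Big]\ \ge\ (d-1)\,\E\Big[\one_G\sum_{i\in T}Q_i\Big].
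\]
Every hidden bidder has $U_i=U$, whether or not he is in the head. On $G$ they all use the plan $\ba=\ba(q(U))$, and Claim~\ref{cl:sample}(c) gives
\[
\sum_{i\in T}Q_i=\sum_ta_t\,s_t\,T_{m_t}\ \ge\ \frac{(1-\delta)^2}{d}\sum_ta_t\,s_t\,n_t=\frac{(1-\delta)^2}{d}\,\varphi(q(U)).
\]
Adding the revenue from the two kinds of offers proves the claim.
\end{proof}

It remains to compare $\varphi$ with the benchmark. Let $\bw$ attain the maximum in~\eqref{eq:efo}, let $\Delta_j=w_j-w_{j+1}$, and define
\[
\Top=\max_{2\le j\le\min\{4L,n\}}j\,v_j,\qquad
\beta=\sum_{4L<j\le n}\Delta_j,\qquad
\Tail=\sum_{4L<j\le n}\Delta_j\,j\,v_j.
\]
These numbers do not depend on the labels. Since $\sum_j\Delta_j=w_1\le1$,
\begin{equation}\label{eq:split}
\EFO(\vals)\ \le\ (1-\beta)\,\Top+\Tail.
\end{equation}

\begin{claim}\label{cl:plan}
On $G$, we have $\varphi(\beta)\ge(1-\delta)\,\Tail$.
\end{claim}

\begin{proof}
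For $4L<j\le n$ let $t(j)=S_j$. By Claim~\ref{cl:sample}(b), $h\le t(j)\le|S|$. Moreover $s_{t(j)}\ge v_j$ and $n_{t(j)}\ge(1-\delta)j$. Put
\[
c_j=\min\Big\{1,\frac{j}{n_{t(j)}}\Big\},\qquad a_t=\sum_{j:\ t(j)=t}\Delta_j\,c_j.
\]
Then $\sum_ta_t\le\beta$.

The vector $c_j\one_{[n_{t(j)}]}$ is non-increasing, its entries are at most $1$, and its sum is at most $j$. Its prefix sums are thus at most those of $\one_{[j]}$. It follows that $\sum_ta_t\one_{[n_t]}$ is non-increasing, with prefix sums at most those of $\bw=\sum_{j=1}^n\Delta_j\one_{[j]}$. By weak majorization it lies in $\X$, so $\ba$ is a plan. Its value is
\[
\sum_{4L<j\le n}\Delta_j\min\{n_{t(j)},j\}\,s_{t(j)}\ \ge\ (1-\delta)\,\Tail.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Truthfulness and feasibility are given by Claim~\ref{cl:feasible}.

Let $j^*\ge2$ attain $\Top$, and let $Y$ be the number of visible bidders among the $j^*$ highest. Put $Z=Y/j^*$ if $Y\ge2$, and $Z=0$ otherwise. On $G$ these $Y$ bidders belong to $H$, so $\F(U)\ge Z\cdot\Top$. We have $0\le Z\le1$ and
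\[
\E[Z]=1-\frac2d-\frac{\Prob[Y=1]}{j^*}\ \ge\ 1-\frac2d-\Big(\frac2d\Big)^{j^*-1}\ \ge\ 1-\frac4d.
\]

On $G$ we have $|U|<K$, so~\eqref{eq:outside} applies with our choice of $\beta$. Together with Claims~\ref{cl:revenue} and~\ref{cl:plan}, it yields
\[
\Rev\ \ge\ \frac{(1-1/d)^2}{\alpha}\ \E\Big[\one_G(1-\delta)^2Z\,(1-\beta)\,\Top+\one_G(1-\delta)^3\,\Tail\Big].
\]
The inequalities $\one_G(1-\delta)^2\ge1-2\delta$ and $\one_G(1-\delta)^3\ge1-3\delta$ hold everywhere, because their right sides are negative outside $G$. Using $\E[\delta]\le3/d$, we get
\[
\E\big[\one_G(1-\delta)^2Z\big]\ge\E[Z]-2\E[\delta]\ge1-\frac{10}d,
\qquad
\E\big[\one_G(1-\delta)^3\big]\ge1-\frac9d.
\]
By~\eqref{eq:split},
\[
\Rev\ \ge\ \frac{(1-1/d)^2(1-10/d)}{\alpha}\,\EFO(\vals)\ \ge\ \frac{1-12/d}{\alpha}\,\EFO(\vals).\qedhere
\]
\end{proof}

\section{$k$-Unit Auctions and Large Capacities}\label{sec:capacity}

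In this section no extra winners are allowed. We take $\alpha=\lambda$, $\ d=\lfloor k^{1/4}\rfloor$ and $K=16d^3$, so that $K/k\le16/d$. We assume that $k$ is large enough that $d>30$.

\subsection{Identical Units}

For identical units we can also ensure universal truthfulness.

\begin{theorem}\label{th:units}
For any number of bidders there is a universally truthful $k$-unit auction whose competitive ratio with respect to $\EFO$ is at most
\[
\frac{\lambda}{1-30/d}=\lambda+O(k^{-1/4}).
\]
\end{theorem}

\begin{proof}
Run Steps 1--4 for the $k$-unit environment. Draw each bidder's offer with his own independent random number, and then cancel each offer independently with probability $17/d$. Say that a bidder \emph{accepts} if he meets the winning condition of an offer that was not cancelled.

Serve every accepting bidder in $H$. Serve an accepting bidder outside $H$ if fewer than $k-K$ bidders outside $H$ with smaller index accept. At most $K$ bidders of $H$ ever accept, so at most $k$ units are sold.

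Fix all random choices and raise the bid of a non-sample bidder $i$. His own offer does not change, so he continues to accept once he does. While he stays outside $H$, the other bidders receive the same offers. Their ranks can only worsen, so the set of those who accept can only shrink. Once he enters $H$, he is served whenever he accepts. The allocation is therefore monotone, and threshold payments make the auction universally truthful. A winner's threshold is at least the price of his offer.

Now fix only the labels. Acceptances are independent. By the proof of Claim~\ref{cl:feasible}, the number of accepting bidders outside $H$ has mean at most $(1-17/d)k\le k-K-k/d$. Its variance is at most $k$. For any $i$, Chebyshev's inequality shows that $k-K$ or more bidders outside $H\cup\{i\}$ accept with probability at most $d^2/k\le1/d$. This event is independent of the offer to $i$.

The auction thus retains at least a fraction $(1-17/d)(1-1/d)$ of the revenue in Theorem~\ref{th:main}. Finally, $(1-17/d)(1-1/d)(1-12/d)\ge1-30/d$.
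\end{proof}

\subsection{Packing Constraints, Positions and Matroids}

Suppose $\rho\X^{+K}\subseteq\X$ for some $\rho\in(0,1]$. Multiplying all service probabilities and payments in Theorem~\ref{th:main} by $\rho$ gives a feasible truthful auction with ratio at most
\begin{equation}\label{eq:scaled}
\frac{\lambda}{\rho\,(1-12/d)}.
\end{equation}
Since $\X$ is convex and downward closed, it suffices to check that $\rho(\bx\vee\one_A)\in\X$ for all $\bx\in\X$ and $|A|\le K$. Here $\vee$ denotes the coordinatewise maximum.

A \emph{packing system} with $m$ constraints and capacity at least $k$ is given by numbers $c_{ri}\in[0,1/k]$. A set $I$ is feasible if $\sum_{i\in I}c_{ri}\le1$ for all $r\in[m]$. Examples include multi-dimensional knapsack, routing along fixed paths, and single-minded combinatorial auctions with at least $k$ copies of each item.

\begin{theorem}\label{th:packing}
There is an absolute constant $C$ such that the following holds for $k\ge C\log(2m)$. The permutation environment of any packing system with $m$ constraints and capacity at least $k$ has a truthful auction whose ratio with respect to $\EFO$ is
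\[
\lambda+O\Big(k^{-1/4}+\sqrt{(\log m)/k}\Big).
\]
\end{theorem}

\begin{proof}
Put $\gamma=1/k+\sqrt{3\ln(mk)/k}$, which is at most $1/2$ if $C$ is large. Let $I$ be feasible and let $|A|\le K$. The set $I\cup A$ puts load at most $1+16/d$ on each constraint. Keep each of its elements independently with probability $(1-\gamma)/(1+16/d)$. Output the kept set if it is feasible, and the empty set otherwise.

Condition on keeping an element $i$. The load of the other kept elements on a given constraint has mean at most $1-\gamma$, and its terms lie in $[0,1/k]$. By Bernstein's inequality it exceeds $1-1/k$ with probability at most
\[
\exp\big(-(\gamma-1/k)^2k/3\big)=\frac1{mk}.
\]
By a union bound, each element of $I\cup A$ is output with probability at least
\[
\rho=\frac{(1-\gamma)(1-1/k)}{1+16/d}.
\]

The convex hull $P$ of the feasible sets is downward closed, so $\rho\one_{I\cup A}\in P$. The map $\bx\mapsto\bx\vee\one_A$ is affine on $[0,1]^n$. Hence $\rho(\bx\vee\one_A)\in P$ for all $\bx\in P$. The same holds for each permuted copy of $P$, and so for their average $\X$. Now apply~\eqref{eq:scaled}.
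\end{proof}

Any $k$ bidders are feasible in such a system, so the lower bound $\lambda_k$ of Section~\ref{sec:prelim} applies. Together with Theorem~\ref{th:units}, this proves Theorem 2.

A \emph{position environment} has weights $1\ge\omega_1\ge\dots\ge\omega_n\ge0$ with partial sums $W_j$. A non-negative vector is feasible if, for each $j$, any $j$ of its coordinates sum to at most $W_j$. A matroid permutation environment has this form, with $W_j$ equal to the expected rank of a random $j$-element set~\cite{HY11,DHY15}. This holds because a Minkowski average of matroid polytopes is the polymatroid of the average rank function.

\begin{theorem}\label{th:position}
Consider a position or matroid permutation environment with $W_k\ge(1-\eta)k$, where $0\le\eta\le1/2$. The optimal ratio with respect to $\EFO$ lies between $(1-\eta)\lambda_k$ and $\lambda+O(\eta+k^{-1/4})$.
\end{theorem}

\begin{proof}
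By concavity, $W_j\ge(1-\eta)j$ for $j\le k$. So $(1-\eta)\one_{[k]}\in\X$, and the lower bound follows as in Section~\ref{sec:prelim}.

For $\bx\in\X$ and $|A|\le K$, any $j$ coordinates of $\bx\vee\one_A$ sum to at most $\min\{j,W_j+K\}$. For $j\le k$ this is at most $W_j/(1-\eta)$. For $j>k$ it is at most $W_j(1+K/k)/(1-\eta)$. Hence~\eqref{eq:scaled} applies with $\rho=(1-\eta)/(1+16/d)$.
\end{proof}

In a general environment, serving a few specified bidders may exclude all the others, and then scaling loses too much. The lottery offers still improve on the ratio $6.51$ whenever all small sets are feasible.

\begin{proposition}\label{pr:rich}
Every environment with $\one_{[k]}\in\X$ has a truthful auction whose ratio with respect to $\EFO$ is $\lambda+1+O(k^{-1/4})$.
\end{proposition}

\begin{proof}
We combine two auctions. The first admits the $4L\le k$ highest bidders and runs the digital goods auction on their positive bids, raising each price to at least the highest rejected bid. This is the reduction of~\cite{GHKSW06}. It is truthful and feasible, and it earns at least $\Top/\lambda$.

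The second gives every non-sample bidder the lottery offers of the plan $\ba(1)$, with no test on $|H|$ and no head offers. It is feasible because all bidders use one plan. The proofs of Claims~\ref{cl:revenue} and~\ref{cl:plan} show that it earns at least
\[
(1-1/d)\,\E\big[\one_G(1-\delta)^3\big]\,\Tail\ \ge\ (1-10/d)\,\Tail.
\]
As in the decomposition lemma of~\cite{CGL15}, run the two auctions with probabilities proportional to $\lambda$ and $1/(1-10/d)$. By~\eqref{eq:split}, the ratio is at most the sum of these two numbers.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The digital goods constant $\lambda$ governs every downward-closed permutation environment, up to an arbitrarily small loss and a constant number of extra winners. In particular, a lower bound that exceeds $\lambda$ by a fixed amount must come from an environment in which a bounded number of additional winners makes a difference.

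Whether $\lambda$ is achievable for every fixed supply $k$ remains open. Our estimates are asymptotic. We have not optimized the constants, and Theorem~\ref{th:units} improves on $\lambda_k+1-2/k$ only for very large $k$. An exact solution would have to avoid the losses from sampling and hiding bidders. By Proposition~\ref{pr:barrier}, it would still have to serve bidders outside the top $k$.

We conjecture that Theorem 1 holds with no extra winners and no $\varepsilon$. One obstacle is that a head bidder may receive head offers with high probability while the low bidders receive a large lottery. This can happen because the policy of Theorem~\ref{th:outside} need not satisfy $q(U)\le q(U-u)$. It would be useful to know whether some optimal digital goods auction has this monotonicity property.

Finally, we have made no claim about running time. With $\alpha=\lambda$, our auction calls the optimal auction of~\cite{CGL14}, whose construction is not efficient.

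\end{document}
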